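\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\un}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\Box$}

\title{\bf Wasserstein contraction for scalar conservation laws\\
by translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bolley, Brenier and Loeper: all
Wasserstein distances between the spatial derivatives of two nondecreasing
entropy solutions to a 1-d scalar conservation law are nonincreasing in time.
Each of these distances is an explicit nondecreasing function of the $L^1$
distances between one solution and the translates of the other, so no
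approximation of the equation is needed. The flux is only locally Lipschitz,
and no moment condition is imposed.
\end{abstract}

\vspace{8mm}

By the theory of Kru\v zkov \cite{K}, two entropy solutions to a scalar
conservation law never move apart in $L^1$. Bolley, Brenier and Loeper
\cite{BBL} discovered that more is true for solutions on the line that grow from
$0$ to $1$. Their derivatives in space are probability measures, and these do
not move apart in any Wasserstein distance $W_p$. The $L^1$ statement is the
case $p=1$.

The proofs known to us replace the equation by a scheme or a particle system,
establish the contraction for this substitute, and then show that it converges
to the entropy solution.

In this note we work with the entropy solutions themselves. A translate of a
solution is again a solution, so the $L^1$ estimate is really a one-parameter
family of estimates. Integrating this family against a power of the parameter
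gives the theorem.

\section{Presentation of the results}

Let $f:\R\to\R$ be locally Lipschitz. We study the Cauchy problem
\begin{equation}\label{law}
u_t+f(u)_x=0\quad (t>0,\ x\in\R),\qquad u(0,.)=u^0\in L^\infty(\R).
\end{equation}
By an {\it entropy solution} we mean a bounded function
$u\in\mathcal C([0,+\infty[,L^1_{loc}(\R))$, equal to $u^0$ at time $0$, such
that
\begin{equation}\label{entropy}
E(u)_t+F(u)_x\le 0
\end{equation}
as distributions on $]0,+\infty[\times\R$ whenever $E$ is convex and Lipschitz
and $F$ is a primitive of $f'E'$. Each $u^0$ has exactly one entropy solution
(see \cite{K,S}), although the proofs below make no use of this fact.

\begin{defi}
We write $\U$ for the set of right-continuous nondecreasing functions $v$ on
$\R$ with $v(-\infty)=0$ and $v(+\infty)=1$.
\end{defi}

For $v\in\U$, the derivative $v_x$ is the probability measure giving mass $v(z)$
to each half-line $]-\infty,z]$. A {\it coupling} of two probability measures
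$\mu,\tilde\mu$ on $\R$ is a probability measure $\pi$ on $\R^2$ having them as
marginals, and for $1\le p<+\infty$ one sets
$$
W_p^p(\mu,\tilde\mu)=\inf_{\pi\ \mathrm{coupling}}\
\int_{\R^2}|x-y|^p\,d\pi(x,y).
$$
Throughout, distances and integrals of nonnegative functions may be infinite.

Our purpose is to prove the main result of \cite{BBL}:

\begin{theo}[Bolley, Brenier, Loeper]\label{main}
Let $f$ be locally Lipschitz, and let $u$, $\tilde u$ be entropy solutions to
\eqref{law} with data $u^0,\tilde u^0\in\U$. For every $t\ge0$, the functions
$u(t,.)$ and $\tilde u(t,.)$ agree a.e.\ with elements of $\U$, and for every
$p\ge1$
$$
W_p(u_x(t,.),\tilde u_x(t,.))\le W_p(u^0_x,\tilde u^0_x).
$$
\end{theo}

The proof rests on the following identity, in which the equation plays no role.

\begin{prop}\label{formula}
Given $v,\tilde v\in\U$, let
$$
L(a)=\int_\R|v(z)-\tilde v(z+a)|\,dz,\qquad a\in\R.
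$$
Then $W_1(v_x,\tilde v_x)=L(0)$, and for $p>1$
\begin{equation}\label{identity}
W_p^p(v_x,\tilde v_x)=p(p-1)\int_0^{+\infty}
\Bigl(\frac{L(a)+L(-a)}{2}-a\Bigr)\,a^{p-2}\,da,
\end{equation}
the integrand being nonnegative.
\end{prop}

Along two solutions no $L(a)$ can increase, and hence neither can
\eqref{identity}. This is the whole argument, and it applies to any evolution
with the same two features:

\begin{cor}\label{abstract}
Let $S:\U\to\U$ commute with translations and satisfy
$\|Sv-S\tilde v\|_{L^1(\R)}\le\|v-\tilde v\|_{L^1(\R)}$ for all
$v,\tilde v\in\U$. Then
$W_p([Sv]_x,[S\tilde v]_x)\le W_p(v_x,\tilde v_x)$ for all $v,\tilde v\in\U$ and
$p\ge1$.
\end{cor}

Call an entropy solution {\it classical} if it is continuous for $t\ge0$ and
$\mathcal C^1$ for $t>0$. The next statement is proved in \cite{BBL} for
solutions that are in addition strictly increasing in $x$.

\begin{cor}\label{classical}
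If $f$ is $\mathcal C^1$ and $u$, $\tilde u$ are classical, then equality holds
in Theorem \ref{main}.
\end{cor}

Let us situate this proof with respect to earlier work. In \cite{BBL} the
estimate is obtained for the transport-collapse scheme. It is carried over to
\eqref{law} by compactness, entropy consistency of the scheme, uniqueness, and
lower semicontinuity of $W_p$. Brenier \cite{B} proves a multidimensional
version by means of a subdifferential inclusion, which he links to entropy
solutions through the same scheme. Jourdain and Reygner use particle
approximations, for parabolic equations in \cite{JR1} and for diagonal
hyperbolic systems in \cite{JR2}. A survey is given in \cite{DF}.

The ingredients we use are classical. Proposition \ref{formula} is a variant of
a known expression of $W_p^p$ as a double integral of distribution functions;
see \cite{BL}, and \cite{JR1}, where that expression serves to differentiate the
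distance along smooth solutions. Passing from $L^1$ to $L^p$ estimates through
the functions $(|r|-a)^+$ is a standard device of nonlinear interpolation
\cite{BS,BC}. Our contribution is the observation that translation invariance
makes this device available for \eqref{law}, and so removes the approximation
step altogether. We have not found this observation in the literature.

\medskip

Proposition \ref{formula} is proved in Section \ref{secW}, directly from the
definition of $W_p$. Section \ref{secL1} derives from \eqref{entropy} the two
standard facts we need, namely the $L^1$ contraction and the invariance of $\U$.
It is included so that the proof quotes no result on conservation laws, and a
reader who knows these facts may skip it. Theorem \ref{main} and the corollaries
are deduced in Section \ref{secproof}, and Section \ref{secvisc} adds viscosity.

\section{Wasserstein distances and translations}\label{secW}

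{\it Proof of Proposition \ref{formula}.}
For a coupling $\pi$ of $v_x$ and $\tilde v_x$, let
$L_\pi(a)=\int|x-y+a|\,d\pi(x,y)$. Since $|x-y+a|$ is the length of the interval
between $x$ and $y-a$, Tonelli's theorem gives
\begin{equation}\label{lower}
L_\pi(a)=\int_\R\Bigl(\int_{\R^2}
\bigl|\un_{\{x\le z\}}-\un_{\{y\le z+a\}}\bigr|\,d\pi(x,y)\Bigr)dz\ \ge\ L(a),
\end{equation}
because the two indicators have integrals $v(z)$ and $\tilde v(z+a)$.

One coupling gives equality for all $a$ at once. For $w\in\,]0,1[$ let
$X(w)=\min\{x;\ v(x)\ge w\}$, so that $X(w)\le z$ if and only if $w\le v(z)$,
and define $\tilde X$ likewise from $\tilde v$. The law $\pi_0$ of
$(X,\tilde X)$ under Lebesgue measure on $]0,1[$ is then a coupling of $v_x$ and
$\tilde v_x$. For $\pi=\pi_0$ the inner integral in \eqref{lower} is
$$
\int_0^1\bigl|\un_{\{w\le v(z)\}}-\un_{\{w\le\tilde v(z+a)\}}\bigr|\,dw
=|v(z)-\tilde v(z+a)|.
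$$
Thus $L_\pi\ge L=L_{\pi_0}$, and $a=0$ gives the case $p=1$.

Now let $p>1$. For $r\in\R$ and $a\ge0$ we have
$$
(|r|-a)^+=\frac{|r+a|+|r-a|}{2}-a,\qquad
|r|^p=p(p-1)\int_0^{+\infty}(|r|-a)^+\,a^{p-2}\,da.
$$
Taking $r=x-y$ and integrating against any coupling $\pi$, we get
$$
\int_{\R^2}|x-y|^p\,d\pi(x,y)=p(p-1)\int_0^{+\infty}
\Bigl(\frac{L_\pi(a)+L_\pi(-a)}{2}-a\Bigr)\,a^{p-2}\,da,
$$
with a nonnegative integrand. The right-hand side is smallest for $\pi=\pi_0$,
which proves \eqref{identity}. \fin

\section{$L^1$ estimates for the conservation law}\label{secL1}

The argument of this section is Kru\v zkov's doubling of variables \cite{K}.

\begin{prop}\label{weighted}
Let $u$, $\tilde u$ be entropy solutions with bounded data $u^0$, $\tilde u^0$,
and let $M$ be a Lipschitz constant of $f$ on an interval containing their
values. Let $\omega(x)=1/\cosh(\eps(x-z))$, where $\eps>0$ and $z\in\R$. Then
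for all $t\ge0$
\begin{equation}\label{west}
\int_\R(u-\tilde u)^+(t,x)\,\omega(x)\,dx\le
e^{\eps Mt}\int_\R(u^0-\tilde u^0)^+(x)\,\omega(x)\,dx.
\end{equation}
\end{prop}

{\it Proof.}
Set $q(k,l)=f(\max(k,l))-f(l)=f(k)-f(\min(k,l))$. As functions of either
variable, the other being frozen, $(k-l)^+$ and $q(k,l)$ form a pair $(E,F)$
admissible in \eqref{entropy}.

Let $\varphi\ge0$ belong to $\mathcal C^\infty_c(]0,+\infty[\times\R)$, and let
$\rho_\delta\ge0$ be a standard mollifier on $\R^2$, with $\delta$ small. We use
the test function $\varphi(t,x)\rho_\delta(s-t,y-x)$ twice: in the variables
$(t,x)$ for $u$, with $l=\tilde u(s,y)$, and in the variables $(s,y)$ for
$\tilde u$, with $k=u(t,x)$. We integrate each inequality in the two remaining
variables and add. The derivatives of $\rho_\delta$ cancel, leaving
\begin{multline*}
\int\Bigl[\bigl(u(t,x)-\tilde u(s,y)\bigr)^+\varphi_t(t,x)
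+q\bigl(u(t,x),\tilde u(s,y)\bigr)\varphi_x(t,x)\Bigr]\\
\times\rho_\delta(s-t,y-x)\,ds\,dy\,dt\,dx\ \ge\ 0.
\end{multline*}
The bracket is Lipschitz with respect to the value $\tilde u(s,y)$, and
translations are continuous in $L^1_{loc}$. Letting $\delta\to0$, we therefore
find that $g=(u-\tilde u)^+$ and $Q=q(u,\tilde u)$ satisfy
\begin{equation}\label{kato}
g_t+Q_x\le0,\qquad |Q|\le Mg.
\end{equation}

The functions $g$ and $Q$ are bounded, $\omega$ is integrable, and
$|\omega'|\le\eps\omega$. After a cutoff at infinity we may thus test
\eqref{kato} against $\omega(x)$. The function $I(t)=\int g(t,x)\omega(x)\,dx$,
which is continuous on $[0,+\infty[$, then satisfies
$I'\le\int Q\,\omega'\,dx\le\eps MI$ as a distribution on $]0,+\infty[$. Hence
$e^{-\eps Mt}I(t)$ is nonincreasing. \fin

\begin{cor}\label{L1}
Let $u$, $\tilde u$ be entropy solutions and $t\ge0$. Then

i) $\|u(t,.)-\tilde u(t,.)\|_{L^1(\R)}\le\|u^0-\tilde u^0\|_{L^1(\R)}$;

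ii) if $u^0\in\U$, then $u(t,.)$ agrees a.e.\ with an element of $\U$.
\end{cor}

{\it Proof.}
$i)$ Take $z=0$ in \eqref{west} and let $\eps$ decrease to $0$, so that $\omega$
increases to $1$. Then exchange $u$ and $\tilde u$ and add.

$ii)$ By \eqref{west}, ordered data give ordered solutions. Constants and space
translates of $u$ are entropy solutions, so $0\le u(t,.)\le1$ and, for each
$a>0$, $u(t,.)\le u(t,.+a)$ a.e. Hence $u(t,.)$ has a nondecreasing
right-continuous representative. For the pair $(u,0)$ and $\eps=1$,
\eqref{west} reads
$$
\int_\R\frac{u(t,z+x)}{\cosh x}\,dx\le
e^{Mt}\int_\R\frac{u^0(z+x)}{\cosh x}\,dx.
$$
Letting $z\to-\infty$ gives $u(t,-\infty)=0$ by dominated convergence. In the
same way, the pair $(1,u)$ and $z\to+\infty$ give $u(t,+\infty)=1$. \fin

\section{The contraction property: Theorem \ref{main} and corollaries}
\label{secproof}

\subsection{Proof of Theorem \ref{main}}\label{subproof}

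By Corollary \ref{L1} $ii)$, $u(t,.)$ and $\tilde u(t,.)$ belong to $\U$. For
each $a\in\R$, the function $\tilde u(t,x+a)$ is an entropy solution with datum
$\tilde u^0(x+a)$, so Corollary \ref{L1} $i)$ gives
$$
\int_\R|u(t,z)-\tilde u(t,z+a)|\,dz\le\int_\R|u^0(z)-\tilde u^0(z+a)|\,dz.
$$
By Proposition \ref{formula}, $W_p$ is a nondecreasing function of these
quantities, and the theorem follows. \fin

\subsection{Proof of Corollary \ref{abstract}}

For each $a\in\R$ we have
$$
\|Sv-(S\tilde v)(.+a)\|_{L^1(\R)}=\|Sv-S(\tilde v(.+a))\|_{L^1(\R)}
\le\|v-\tilde v(.+a)\|_{L^1(\R)},
$$
and Proposition \ref{formula} applies as above. \fin

\subsection{Proof of Corollary \ref{classical}}

A classical solution satisfies \eqref{entropy} with equality: this follows from
the chain rule when $E$ is $\mathcal C^1$, and by mollifying $E$ in general.
Given $T>0$, the functions $u(T-t,x)$ and $\tilde u(T-t,x)$ are therefore
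entropy solutions on $[0,T]\times\R$ for the flux $-f$, with data $u(T,.)$ and
$\tilde u(T,.)$ in $\U$. The proof of Theorem \ref{main} at time $T$ involves
only this strip. Applied to the reversed solutions, it gives the opposite
inequality. \fin

\section{The case of viscous conservation laws}\label{secvisc}

The viscous result of \cite{BBL} can be recovered in the same way. Let $\nu>0$.
Here a {\it solution} to
\begin{equation}\label{viscous}
u_t+f(u)_x=\nu\,u_{xx}
\end{equation}
is a bounded function in $\mathcal C([0,+\infty[,L^1_{loc}(\R))$ that satisfies
\eqref{viscous} as a distribution on $]0,+\infty[\times\R$.

\begin{theo}
For locally Lipschitz $f$, the conclusions of Theorem \ref{main} hold for any
two solutions $u$, $\tilde u$ to \eqref{viscous} with data in $\U$.
\end{theo}

{\it Proof.}
Constants and translates of solutions are solutions, so only \eqref{west} needs
a substitute. Let $u$, $\tilde u$ be any two solutions, and set $r=u-\tilde u$
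and $G=f(u)-f(\tilde u)$, so that $|G|\le M|r|$. Let $r^\delta$, $G^\delta$ be
their mollifications in $(t,x)$. For smooth convex $E$,
\begin{align*}
E(r^\delta)_t+\bigl(E'(r^\delta)G^\delta\bigr)_x-\nu E(r^\delta)_{xx}
&=E''(r^\delta)\bigl(G^\delta r^\delta_x-\nu(r^\delta_x)^2\bigr)\\
&\le\frac{1}{4\nu}\,E''(r^\delta)\,(G^\delta)^2.
\end{align*}
Choose $E(r)=\frac12(r+\sqrt{r^2+\eta^2})$ with $\eta>0$, for which
$r^2E''(r)\le\eta/2$. Letting $\delta\to0$ gives, in the sense of distributions,
$$
E(r)_t+(E'(r)G)_x-\nu E(r)_{xx}\le\frac{M^2\eta}{8\nu}.
$$
As $\eta\to0$ this becomes $g_t+Q_x\le\nu g_{xx}$, with $g=r^+$ and
$Q=\un_{\{r>0\}}G$, so that $|Q|\le Mg$. Since $|\omega''|\le\eps^2\omega$,
testing against $\omega$ yields \eqref{west} with $\eps M+\nu\eps^2$ in place of
$\eps M$. The proofs of Corollary \ref{L1} and of Section \ref{subproof} then
apply with this constant. \fin

\end{document}
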